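\documentclass[11pt]{amsart}

\usepackage{mathtools, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sym}{sym}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}

\title{The length of a product of Hecke eigenforms}
\author{Claude}
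\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cuspidal Hecke eigenform occurs in the product of two others exactly when a triple product $L$-function is nonzero at its center. Every eigenform is expected to occur, but it has been open whether the square of an eigenform of large weight can have a bounded number of terms. We prove that it cannot: for large $k$, the product of any two eigenforms of weight $k$ has at least $k^{1/3}/(\log k)^7$ terms. We also treat longer products and higher levels, and give partial results for factors of unequal weights.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec: intro}

The space of cusp forms of even weight $k$ for $\SL_2(\Z)$ has a canonical basis $H_k$, consisting of the Hecke eigenforms with first Fourier coefficient $1$. It has $k/12+O(1)$ elements. Cusp forms can also be multiplied, and the Hecke operators do not respect this multiplication. One therefore expects the multiplication table of the eigenforms to be as far from sparse as possible.

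\begin{defn}
For $f\in H_k$ and $g\in H_l$, the \textit{triple product constants} $c_{fgh}$ are the real numbers determined by
\[
    fg=\sum_{h\in H_{k+l}}c_{fgh}\,h.
\]
\end{defn}

\begin{defn}
The \textit{length} $N(F)$ of a cusp form $F$ of level $q$ is the number of joint eigenspaces of the Hecke operators $T_p$, $p\nmid q$, in which $F$ has a nonzero component. In particular, $N(fg)$ is the number of $h$ with $c_{fgh}\neq0$.
\end{defn}

\noindent The length of a product has an arithmetic meaning, by work of Harris and Kudla \cite{HK}; see also \cite{Watson}.

\begin{theorem}
\label{thm: HK}
For $f\in H_k$, $g\in H_l$ and $h\in H_{k+l}$, we have $c_{fgh}\neq0$ if and only if $L(\frac12,f\times g\times h)\neq0$.
\end{theorem}

Duke \cite{Duke} and Ghate \cite{Ghate} found all cases in which a product of two eigenforms of level one is again an eigenform. Much less is known once more terms are allowed. Assuming Maeda's conjecture, Bao \cite{Bao} showed that the square of each $f\in H_k$ involves every element of $H_{2k}$. Unconditionally, to our knowledge, it has not been decided whether $N(f^2)$ can stay bounded along an infinite sequence of eigenforms. Our main result settles this question, with a power of the weight to spare.

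\begin{theorem}
\label{thm: main}
For all sufficiently large $k$ and all $f,g\in H_k$,
\[
    N(fg)\geq\frac{k^{1/3}}{(\log k)^7}.
\]
In fact, at least this many of the constants $c_{fgh}$ are positive, and at least this many are negative.
\end{theorem}

\noindent There are no exceptional forms, and the threshold for $k$ is effective. Theorem~\ref{thm: HK} and the factorization $L(s,f\times f\times h)=L(s,\sym^2f\times h)L(s,h)$ turn this into a nonvanishing statement.

\begin{cor}
\label{cor: L}
Let $k$ be sufficiently large and let $f,g\in H_k$. At least $k^{1/3}/(\log k)^7$ forms $h\in H_{2k}$ satisfy $L(\frac12,f\times g\times h)\neq0$. At least that many satisfy $L(\frac12,\sym^2f\times h)\,L(\frac12,h)\neq0$.
\end{cor}

The method is nearly insensitive to the level, and it gives a larger exponent when there are more factors.

\begin{theorem}
\label{thm: general}
Let $r\geq2$, and let $k$ be sufficiently large in terms of $r$. Let $f_1,\dots,f_r$ be cuspidal newforms of weight $k$, with arbitrary characters, whose levels divide an integer $q\leq\exp(k^{1/4})$. Then
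\[
    N(f_1\cdots f_r)\gg_r k^{\frac{r-1}{2r-1}}(\log k)^{-1-\frac{4^r}{2r-1}}.
\]
\end{theorem}

\noindent In level one, congruences modulo $2$ bound the number of factors in terms of the length (Appendix~\ref{sec: many factors}). This gives the following finiteness theorem.

\begin{cor}
\label{cor: finite}
For each $N$, there are only finitely many products $f_1\cdots f_r$, with $r\geq2$ and $k$ arbitrary and $f_1,\dots,f_r\in H_k$, which are linear combinations of at most $N$ eigenforms.
\end{cor}

Our starting point is an idea of Schildkraut and Speciel \cite{SS}, who study manifolds on which products of Laplace eigenfunctions have boundedly many terms. A product with $N$ terms is annihilated by a polynomial of degree $N$ in the Laplacian. At high frequency the product has an explicit leading behavior, and a limit of these polynomials must annihilate it; see \cite[Lemma~3.5]{SS}. We replace the Laplacian by the Hecke operators and the frequency by the weight. Using a single Hecke operator in this way shows that the length tends to infinity (Example~\ref{ex: limit}). Using many at once gives a power of $k$.

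To state the two ingredients, we write the Fourier expansion of any cusp form $F$ of weight $K$ as
\[
    F(z)=\sum_{n\geq1}\lambda_F(n)\,n^{(K-1)/2}e^{2\pi inz}.
\]
In Section~\ref{sec: coefficients} we show that, over a long range, the coefficients of a product are much smaller on average than the first nonzero one.

\begin{prop}
\label{prop: coefficients}
Let $F=f_1\cdots f_r$ be a product of $r\geq2$ cuspidal newforms of weight $k\geq4$, of any levels and characters. Then $\lambda_F(r)>0$, and for every $Y\geq\sqrt k$,
\[
    \sum_{Y/4<n\leq Y}\abs*{\frac{\lambda_F(n)}{\lambda_F(r)}}^2\ll_r\frac{Y^r}{k^{r-1}}(\log Y)^{4^r-1}.
\]
\end{prop}

\noindent In Section~\ref{sec: length} we show that a form with this behavior has many linearly independent Hecke translates.

\begin{prop}
\label{prop: rank}
Let $F$ be a cusp form of level $q$ and character $\chi$, and suppose $\lambda_F(n_0)\neq0$. If $\cP$ is a finite set of primes not dividing $qn_0$, then
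\[
    N(F)\geq\abs{\cP}-\sum_{p,p'\in\cP}\abs*{\frac{\lambda_F(n_0pp')}{\lambda_F(n_0)}}^2.
\]
\end{prop}

\subsection{Unequal weights}

When the two weights differ, the dominant coefficient of the product need not be the first, and its size involves Hecke eigenvalues for which no useful lower bound is known. Here we do not obtain a complete answer. We show that short products can accumulate only along certain ratios of weights, and only in the presence of exponentially small eigenvalues.

\begin{theorem}
\label{thm: unequal}
Let $f_i\in H_{k_i}$ and $g_i\in H_{l_i}$, where $k_i+l_i\to\infty$ and $k_i/l_i\to\rho\in[0,\infty]$. Suppose that $N(f_ig_i)$ is bounded. Then:
\begin{enumerate}[(a)]
    \item $0<\rho<\infty$, and $\rho$ is not the square of a rational number;
    \item there are positive integers $u,v$ and a constant $c>0$ such that $\abs{\lambda_{f_i}(u)\lambda_{g_i}(v)}\leq e^{-c(k_i+l_i)}$ for all large $i$.
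\end{enumerate}
\end{theorem}

\begin{cor}
\label{cor: density}
For each $N$ there is a set $\cE\subset\bigcup_kH_k$, with $\abs{\cE\cap H_k}=o(k)$, such that $N(fg)>N$ for all $f,g\in\bigcup_kH_k$ outside $\cE$, whatever their weights.
\end{cor}

\noindent Both statements are proved in Section~\ref{sec: unequal}.

\subsection{Future work}

The exponent $1/3$ is far from the expected value $1$. It arises from estimating a short convolution sum without using any cancellation. Square-root cancellation in that sum would raise it only to $1/2$, so the following problem calls for a further idea.

\begin{prob}
Show that $N(f^2)\gg k$ for all $f\in H_k$.
\end{prob}

\noindent It would also be desirable to dispense with the exceptional set in Corollary~\ref{cor: density}.

\begin{prob}
Show that, for each $N$, only finitely many pairs of cuspidal eigenforms of level one and arbitrary weights satisfy $N(fg)\leq N$.
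\end{prob}

\subsection*{AI Declaration}
This paper, including its proofs, was produced by an AI system.

\section{Earlier Work and Examples}
\label{sec: examples}

Most of the literature concerns products of length one. The classification of Duke \cite{Duke} and Ghate \cite{Ghate} was extended to any number of factors by Emmons and Lanphier \cite{EL}, and to $\Gamma_1(q)$ by Johnson \cite{Johnson}. Joshi and Zhang \cite{JZ} took up the problem for Hilbert modular forms, where there has been recent progress \cite{CGQZ,Li}. Bao \cite{Bao}, besides the conditional theorem quoted above, proved finiteness for identities of the shape $h=af^2+bfg+g^2$. On Riemannian manifolds, products with a bounded number of terms are the subject of \cite{SS} and of the sequel \cite{GS}.

Nonvanishing in the weight aspect is well understood for $L$-functions of degree two. For instance, Xue \cite{Xue} recently obtained nonvanishing in proportion one for each fixed quadratic twist of sign $+1$. The families in Corollary~\ref{cor: L} are harder to reach by moments, since they have about $k$ members while the triple product $L$-function has conductor about $k^6$. The closest analytic work is that of Blomer, Khan and Young \cite{BKY}, who proved $\norm{y^{k/2}f}_4^4\ll k^{1/3+\varepsilon}\norm{y^{k/2}f}_2^4$. For comparison, inserting their bound into a Cauchy--Schwarz estimate for $\lambda_{fg}(2)$ leads to the exponent $1/6$ in place of our $1/3$. Our proof uses no bounds for $L$-functions.

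Several of our tools are borrowed. The Gaussian weights in Section~\ref{sec: coefficients} reflect the behavior of forms of large weight high in the cusp, as in \cite{GhoshSarnak} and \cite{BKY}. Linear independence of Hecke translates is a known route to nonvanishing; see VanderKam \cite{VanderKam}, who builds on work of Kamienny and Merel. That a small perturbation of the identity matrix has large rank is a standard fact; see \cite{Alon}.

We will use the following throughout. On forms of weight $K$, level $q$ and character $\chi$, we scale the Hecke operator $T_p$, $p\nmid q$, by $p^{-(K-1)/2}$, so that
\begin{equation}
\label{eq: Hecke}
    \lambda_{T_pF}(n)=\lambda_F(pn)+\chi(p)\lambda_F(n/p).
\end{equation}
The last term is zero unless $p\mid n$. A newform $f$ of weight at least $2$ satisfies $\lambda_f(1)=1$, $T_pf=\lambda_f(p)f$, and Deligne's bound \cite{Deligne}
\begin{equation}
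\label{eq: Deligne}
    \abs{\lambda_f(n)}\leq d(n),
\end{equation}
where $d(n)$ is the number of divisors of $n$.

\begin{exa}[The discriminant]
A product of two cusp forms has $\lambda_{fg}(1)=0$, so its length is at least $2$. This value is attained. The two forms $h_\pm\in H_{24}$ have second Fourier coefficients $540\pm12\sqrt{144169}$, and the form $\Delta\in H_{12}$ satisfies
\[
    \Delta^2=\frac{h_+-h_-}{24\sqrt{144169}}.
\]
\end{exa}

\begin{exa}[Eisenstein series]
Let $E_k$ be the Eisenstein series of weight $k\geq4$, and let $g\in H_l$ and $h\in H_{k+l}$. By Rankin's unfolding, $\ip{E_kg,h}$ is a nonzero multiple of $\sum_n\lambda_g(n)\lambda_h(n)n^{-k/2}$. This is an absolutely convergent Euler product with no vanishing factor, so $E_kg$ involves every eigenform. No such argument is available when both factors are cuspidal, since the relevant $L$-value is then central.
\end{exa}

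\begin{exa}[The limit of large weight]
\label{ex: limit}
Let $f,g\in H_k$ and $F=fg$. For fixed $n$ and $k\to\infty$, the middle term dominates the convolution which gives the $2n$th coefficient of $F$, and
\[
    \frac{\lambda_F(2n)}{\lambda_F(2)}=\frac{\lambda_f(n)\lambda_g(n)}{\sqrt n}+o(1).
\]
Along the powers of a prime, the main term decays exponentially. On the other hand, if $N(F)\leq N$, the left side satisfies a linear recurrence of order $2N$ whose characteristic roots have modulus one. The recurrence survives in the limit, and it has no nonzero decaying solution. This is the argument of \cite{SS} in the present setting; we carry it out in Lemma~\ref{lem: rational}.
\end{exa}

\section{Fourier Coefficients of a Product}
\label{sec: coefficients}

This section proves Proposition~\ref{prop: coefficients}. We first write the coefficients of $F=f_1\cdots f_r$ as weighted convolutions, and then show that the weight is concentrated near the diagonal. Implied constants depend only on $r$.

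For a tuple $\mm=(m_1,\dots,m_r)$ of positive integers, put $\abs{\mm}=m_1+\dots+m_r$ and
\[
    W(\mm)=\prod_{j=1}^r\left(\frac{rm_j}{\abs{\mm}}\right)^{(k-1)/2}.
\]
The form $F$ has weight $rk$, and its $r$th Fourier coefficient is $1$. Hence $\lambda_F(r)=r^{-(rk-1)/2}$. Multiplying the Fourier expansions, and using $rk-1=r(k-1)+(r-1)$, gives
\begin{equation}
\label{eq: convolution}
    \frac{\lambda_F(n)}{\lambda_F(r)}=\left(\frac rn\right)^{(r-1)/2}\sum_{\abs{\mm}=n}W(\mm)\,\lambda_{f_1}(m_1)\cdots\lambda_{f_r}(m_r).
\end{equation}

\begin{lemma}
\label{lem: Gaussian}
Let $Y\geq\sqrt k$. For all positive integers $n,m\leq Y$ and every index $i$,
\[
    \sum_{\abs{\mm}=n}W(\mm)\ll\left(\frac Y{\sqrt k}\right)^{r-1}
    \qquad\text{and}\qquad
    \sum_{\abs{\mm}\leq Y,\ m_i=m}W(\mm)\ll\left(\frac Y{\sqrt k}\right)^{r-1}.
\]
\end{lemma}

\begin{proof}
Let $\abs{\mm}\leq Y$ and $j\neq i$. Replace $m_i$ and $m_j$ by their average and apply the inequality of arithmetic and geometric means to the resulting tuple. This yields
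\[
    \prod_{s=1}^r\frac{rm_s}{\abs{\mm}}\leq\frac{4m_im_j}{(m_i+m_j)^2}=1-\left(\frac{m_j-m_i}{m_i+m_j}\right)^2\leq\exp\left(-\frac{(m_j-m_i)^2}{Y^2}\right).
\]
Taking the geometric mean of these bounds over $j\neq i$, we obtain
\[
    W(\mm)\leq\prod_{j\neq i}\gamma(m_j-m_i),\qquad\text{where}\quad\gamma(s)=\exp\left(-\frac{(k-1)s^2}{2(r-1)Y^2}\right).
\]
In each of the two sums, the tuple $\mm$ is determined by the $r-1$ differences $m_j-m_i$. Both sums are therefore at most $\big(\sum_{s\in\Z}\gamma(s)\big)^{r-1}$. Finally, $\sum_s\gamma(s)\ll1+Y/\sqrt k\ll Y/\sqrt k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: coefficients}]
Let $Y/4<n\leq Y$. By \eqref{eq: convolution}, \eqref{eq: Deligne}, the Cauchy--Schwarz inequality and the first bound of Lemma~\ref{lem: Gaussian},
\[
    \abs*{\frac{\lambda_F(n)}{\lambda_F(r)}}^2\ll Y^{1-r}\left(\frac Y{\sqrt k}\right)^{r-1}\sum_{\abs{\mm}=n}W(\mm)\prod_{j=1}^rd(m_j)^2.
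\]
We have $\prod_jd(m_j)^2\leq\sum_id(m_i)^{2r}$. Summing over $n$ and applying the second bound of Lemma~\ref{lem: Gaussian} for each $i$ and each value of $m_i$ gives
\[
    \sum_{Y/4<n\leq Y}\abs*{\frac{\lambda_F(n)}{\lambda_F(r)}}^2\ll Y^{1-r}\left(\frac Y{\sqrt k}\right)^{2r-2}\sum_{m\leq Y}d(m)^{2r}.
\]
The proposition now follows from the classical estimate $\sum_{m\leq Y}d(m)^{2r}\ll Y(\log Y)^{4^r-1}$, valid for $Y\geq2$.
\end{proof}

\section{Deducing Length From One Large Coefficient}
\label{sec: length}

We now prove Proposition~\ref{prop: rank} and then the two main theorems. By \eqref{eq: Hecke}, the operator $T_p$ copies the coefficient at $n_0$ to the position $n_0p$. Different primes copy it to different positions, so if this coefficient is large, most of the forms $T_pF$ are independent.

We write $\norm{E}$ for the Hilbert--Schmidt norm of a matrix $E$. Recall that $\sum_j\abs{Ex_j}^2\leq\norm{E}^2$ for any orthonormal vectors $x_j$.

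\begin{proof}[Proof of Proposition~\ref{prop: rank}]
Consider the matrix $A$ with entries
\[
    A_{pp'}=\overline{\chi(p)}\,\frac{\lambda_{T_pF}(n_0p')}{\lambda_F(n_0)},\qquad p,p'\in\cP.
\]
Every $T_pF$ lies in the span of the $N(F)$ nonzero components of $F$, so $A$ has rank at most $N(F)$. Since $p\nmid n_0$, we have $p\mid n_0p'$ only when $p=p'$. Thus \eqref{eq: Hecke} gives
\[
    A=I+E,\qquad E_{pp'}=\overline{\chi(p)}\,\frac{\lambda_F(n_0pp')}{\lambda_F(n_0)}.
\]
On the kernel of $A$, the matrix $E$ acts as $-I$. Hence $\abs{\cP}-N(F)\leq\dim\ker A\leq\norm{E}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: general}]
Let $F=f_1\cdots f_r$. Let $\eta\in(0,1)$ be a constant depending only on $r$, to be chosen below, and set
\begin{equation}
\label{eq: M}
    M=\eta\left(\frac{k^{r-1}}{(\log k)^{4^r}}\right)^{1/(2r-1)}.
\end{equation}
For large $k$ we have $r<k^{3/10}\leq M\leq k^{1/2}$. Let $\cP$ be the set of primes in $(M,2M]$ which do not divide $q$. At most $\log q\leq k^{1/4}$ primes in this interval divide $q$. The prime number theorem therefore gives
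\[
    \abs{\cP}\geq M/\log k
\]
for large $k$.

The integers $rpp'$ with $p,p'\in\cP$ lie in $(rM^2,4rM^2]$, and each arises from at most two ordered pairs. Proposition~\ref{prop: coefficients}, applied with $Y=4rM^2\geq\sqrt k$, shows that
\begin{equation}
\label{eq: error}
    \sum_{p,p'\in\cP}\abs*{\frac{\lambda_F(rpp')}{\lambda_F(r)}}^2\ll_r\frac{M^{2r}}{k^{r-1}}(\log k)^{4^r-1}=\eta^{2r-1}\frac M{\log k}.
\end{equation}
The implied constant does not depend on $\eta$. Choose $\eta$ so that the left side is at most $M/(2\log k)$. Proposition~\ref{prop: rank} with $n_0=r$ then gives $N(F)\geq M/(2\log k)$, which is the stated bound.
\end{proof}

In level one the coefficients are real, and we can read off signs from the signature of a similar matrix.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $F=fg$, so that $\lambda_F(n)=\sum_hc_{fgh}\lambda_h(n)$. Define $M$ and $\cP$ as in the previous proof, with $r=2$ and $q=1$. For each choice of sign, consider the real symmetric matrix
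\[
    A^\pm_{pp'}=\frac1{\lambda_F(2)}\sum_{h\in H_{2k}}c_{fgh}\,\big(\lambda_h(2)\pm2\big)\,\lambda_h(p)\lambda_h(p'),\qquad p,p'\in\cP.
\]
The primes in $\cP$ are odd, $\lambda_h(p)\lambda_h(p')=\lambda_h(pp')+\delta_{pp'}$, and $\lambda_F(1)=0$. It follows that
\[
    A^\pm=I+E^\pm,\qquad E^\pm_{pp'}=\frac{\lambda_F(2pp')\pm2\lambda_F(pp')}{\lambda_F(2)}.
\]
Applying Proposition~\ref{prop: coefficients} with $Y=8M^2$ and with $Y=4M^2$, we find as in \eqref{eq: error} that $\norm{E^\pm}^2\leq M/(2\log k)$, provided $\eta$ is a small enough absolute constant. The matrix $E^\pm$ has at most $\norm{E^\pm}^2$ eigenvalues in $(-\infty,-1]$. So $A^\pm$ has at least $M/(2\log k)$ positive eigenvalues.

On the other hand, the quadratic form of $A^\pm$ is a positive multiple of
\[
    \sum_hc_{fgh}\big(\lambda_h(2)\pm2\big)\Big(\sum_{p\in\cP}\lambda_h(p)x_p\Big)^2.
\]
At least $M/(2\log k)$ of the coefficients $c_{fgh}(\lambda_h(2)\pm2)$ must therefore be positive. By \eqref{eq: Deligne}, we have $\lambda_h(2)+2\geq0\geq\lambda_h(2)-2$. The upper sign thus produces $M/(2\log k)$ forms with $c_{fgh}>0$, and the lower sign produces as many with $c_{fgh}<0$. By \eqref{eq: M}, this number is $\frac\eta2k^{1/3}(\log k)^{-19/3}$, which exceeds $k^{1/3}(\log k)^{-7}$ for large $k$.
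\end{proof}

\section{Products of Unequal Weights}
\label{sec: unequal}

Here we prove Theorem~\ref{thm: unequal} and Corollary~\ref{cor: density}. All forms have level one. We begin with the recurrence satisfied by a form of bounded length, and then compare it with the asymptotics of a product in Lemmas~\ref{lem: jump} and~\ref{lem: rational}.

\begin{lemma}
\label{lem: recurrence}
Suppose $N(F)\leq N$, and let $p$ be a prime. There is a monic polynomial $P$ of degree $2N$, with all roots on the unit circle, such that for every $n$ the sequence $(\lambda_F(np^j))_{j\geq0}$ satisfies the linear recurrence with characteristic polynomial $P$. In particular, if $p^{2N}\mid n$, then
\[
    \abs{\lambda_F(n)}\leq4^N\max_{1\leq j\leq2N}\abs{\lambda_F(n/p^j)}.
\]
\end{lemma}

\begin{proof}
For an eigenform $h$, equation \eqref{eq: Hecke} gives the Chebyshev recurrence
\begin{equation}
\label{eq: Chebyshev}
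    \lambda_h(np^{j+2})=\lambda_h(p)\lambda_h(np^{j+1})-\lambda_h(np^j).
\end{equation}
By \eqref{eq: Deligne}, the roots of $X^2-\lambda_h(p)X+1$ have modulus one. Take $P$ to be the product of these polynomials over the eigenforms $h$ occurring in $F$, multiplied by a power of $X-1$ to bring the degree to $2N$. The absolute values of the coefficients of $P$ sum to at most $4^N$.
\end{proof}

Now fix sequences as in Theorem~\ref{thm: unequal}. Put $F_i=f_ig_i$ and $K_i=k_i+l_i$, and suppose $N(F_i)\leq N$ for all $i$. As in \eqref{eq: convolution},
\[
    \lambda_{F_i}(n)=\frac1{\sqrt n}\sum_{0<m<n}w_i\Big(\frac mn\Big)\lambda_{f_i}(m)\lambda_{g_i}(n-m),\qquad w_i(x)=x^{(k_i-1)/2}(1-x)^{(l_i-1)/2}.
\]
Let $\theta=\lim k_i/K_i\in[0,1]$, and define
\[
    \psi(x)=\frac\theta2\log x+\frac{1-\theta}2\log(1-x),\qquad\mu(n)=\max_{0<m<n}\psi\Big(\frac mn\Big),
\]
with $\mu(1)=-\infty$. The function $\psi$ is strictly concave on $(0,1)$, and if $0<\theta<1$ its maximum is at $\theta$. Also, $\mu(n')\leq\mu(n)$ whenever $n'\mid n$.

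For fixed $x$ we have $w_i(x)=e^{K_i(\psi(x)+o(1))}$ as $i\to\infty$. By \eqref{eq: Deligne}, for each fixed $n$,
\begin{equation}
\label{eq: upper}
    \abs{\lambda_{F_i}(n)}\leq e^{K_i(\mu(n)+o(1))}.
\end{equation}
If the maximum defining $\mu(n)$ is attained at a single $m$, then there is a $\delta>0$, depending on $n$, such that
\begin{equation}
\label{eq: dominant}
    \lambda_{F_i}(n)=\frac{w_i(m/n)}{\sqrt n}\Big(\lambda_{f_i}(m)\lambda_{g_i}(n-m)+O_n(e^{-\delta K_i})\Big).
\end{equation}
Call a pair $(u,v)$ of positive integers \textit{negligible} if, for some $c>0$, we have $\abs{\lambda_{f_i}(u)\lambda_{g_i}(v)}\leq e^{-cK_i}$ for all large $i$. Part (b) of the theorem asserts that a negligible pair exists.

\begin{lemma}
\label{lem: jump}
Suppose that $p^{2N}\mid n$, that $\mu(n)>\mu(n/p)$, and that the maximum defining $\mu(n)$ is attained at a single $m$. Then $(m,n-m)$ is negligible.
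\end{lemma}

\begin{proof}
Lemma~\ref{lem: recurrence} and \eqref{eq: upper} give $\abs{\lambda_{F_i}(n)}\leq e^{K_i(\mu(n/p)+o(1))}$. Since $w_i(m/n)=e^{K_i(\mu(n)+o(1))}$, the expression in parentheses in \eqref{eq: dominant} is exponentially small in $K_i$.
\end{proof}

\begin{lemma}
\label{lem: rational}
If $\theta=u/(u+v)$ for positive integers $u$ and $v$, then $(u,v)$ is negligible.
\end{lemma}

\begin{proof}
Suppose not. Along a subsequence, $a_i\coloneqq\lambda_{f_i}(u)\lambda_{g_i}(v)$ then satisfies $\abs{a_i}=e^{-o(K_i)}$. Fix a prime $p\nmid uv$. For $n=(u+v)p^j$, the unique maximizer is $m=up^j$. By \eqref{eq: dominant} and multiplicativity, for each fixed $j\geq0$,
\[
    \frac{\sqrt{u+v}}{a_i\,w_i(\theta)}\,\lambda_{F_i}\big((u+v)p^j\big)=p^{-j/2}\lambda_{f_i}(p^j)\lambda_{g_i}(p^j)+o(1).
\]
Let $P_i$ be the polynomial which Lemma~\ref{lem: recurrence} attaches to $F_i$ and $p$. Pass to a further subsequence along which $\lambda_{f_i}(p)$, $\lambda_{g_i}(p)$ and $P_i$ converge. The right side then converges to a number $t_j$, where
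\[
    t_0=1\qquad\text{and}\qquad\abs{t_j}\leq(j+1)^2p^{-j/2}.
\]
The sequence $(t_j)$ satisfies the recurrence given by $\lim P_i$, which is monic of degree $2N$ with all roots on the unit circle. Hence $\sum_jt_jz^j$ is a rational function which vanishes at infinity and has poles only on the unit circle. But the series converges for $\abs{z}<\sqrt p$. The function therefore has no poles and is identically zero, contradicting $t_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: unequal}]
For part (a), we pass to a subsequence along which $\lambda_{f_i}(n)\to\lambda(n)$ and $\lambda_{g_i}(n)\to\lambda'(n)$ for every $n$. The functions $\lambda$ and $\lambda'$ are multiplicative and satisfy the Hecke relations. If $(u,v)$ is negligible, then $\lambda(u)\lambda'(v)=0$.

Suppose first that $\rho=0$, so that $\theta=0$. Since $-1$ is a square modulo $5^{2N}$, Dirichlet's theorem provides distinct primes $p_1\equiv p_2$ with $p_1^2\equiv-1\pmod{5^{2N}}$. As $\lambda'(p^2)=\lambda'(p)^2-1$, the function $\lambda'$ cannot vanish at all three of $p_1^2$, $p_2^2$ and $p_1p_2$. So there is an $n$ divisible by $5^{2N}$ with $\lambda'(n-1)\neq0$. The function $\psi$ is now strictly decreasing, so $\mu(n)$ is attained only at $m=1$, and $\mu(n)>\mu(n/5)$. Lemma~\ref{lem: jump} shows that $(1,n-1)$ is negligible, a contradiction. The case $\rho=\infty$ is symmetric.

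Next suppose that $\rho=a^2/b^2$ for positive integers $a,b$. By Lemma~\ref{lem: rational}, we have $\lambda(ta^2)\lambda'(tb^2)=0$ for every $t\geq1$. By multiplicativity, there must be a prime $p\mid ab$ such that
\[
    \lambda(p^{\alpha+e})\,\lambda'(p^{\beta+e})=0\qquad\text{for all }e\geq0,
\]
where $\alpha$ and $\beta$ are the even exponents of $p$ in $a^2$ and $b^2$. By symmetry we may assume $\lambda(p^\alpha)=0$. The recurrence \eqref{eq: Chebyshev} shows that neither $\lambda$ nor $\lambda'$ vanishes at two consecutive powers of $p$. Taking $e=1$ thus gives $\lambda'(p^{\beta+1})=0$, and taking $e=2$ then gives $\lambda(p^{\alpha+2})=0$. Now \eqref{eq: Chebyshev} yields $\lambda(p)\lambda(p^{\alpha+1})=0$, so $\lambda(p)=0$. Since $\alpha$ is even, this forces $\lambda(p^\alpha)=\pm1$, a contradiction. Part (a) follows.

For part (b), we return to the full sequence, knowing that $0<\theta<1$. If $\theta$ is rational, Lemma~\ref{lem: rational} applies. If $\theta$ is irrational, then $\mu(2^j)$ tends to $\psi(\theta)$ without reaching it. So $\mu(2^j)>\mu(2^{j-1})$ for some $j\geq2N$. Every maximizer $m$ for $n=2^j$ is then odd. By strict concavity, two distinct maximizers would be consecutive integers, so the maximizer is unique. Lemma~\ref{lem: jump} now supplies a negligible pair.
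\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: density}]
We claim that there is an integer $J$ with the following property: whenever $f\in H_k$ and $g\in H_l$ satisfy $k+l\geq J$ and $N(fg)\leq N$, there are $u,v\leq J$ with
\[
    \abs{\lambda_f(u)\lambda_g(v)}\leq e^{-(k+l)/J}.
\]
Otherwise, choose a counterexample for each $J$ and pass to a subsequence along which $k/l$ converges in $[0,\infty]$. This subsequence contradicts Theorem~\ref{thm: unequal}(b).

Let $\cE$ consist of those $f\in H_k$ for which $k<J$, or for which $\abs{\lambda_f(u)}\leq e^{-k/J}$ for some $u\leq J$. By the claim, $N(fg)>N$ for all $f,g\notin\cE$. Each $\lambda_f(u)$ is a product of fixed nonzero polynomials in the numbers $\lambda_f(p)$, $p\mid u$. So if $f\in\cE\cap H_k$ and $k\to\infty$, then for some prime $p\leq J$ the number $\lambda_f(p)$ lies within $o(1)$ of a fixed finite set. By a theorem of Serre \cite{Serre}, for fixed $p$ the numbers $\lambda_f(p)$, $f\in H_k$, become equidistributed as $k\to\infty$ with respect to a measure without atoms. Hence $\abs{\cE\cap H_k}=o(k)$.
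\end{proof}

\appendix

\section{Products With Many Factors}
\label{sec: many factors}

To deduce Corollary~\ref{cor: finite} from Theorem~\ref{thm: general}, it remains to bound the number of factors. In this appendix $T_p$ denotes the usual unscaled Hecke operator, which preserves integrality of Fourier coefficients.

Modulo $2$, cusp forms of level one are polynomials in $\Delta\equiv\sum_{m\text{ odd},\,m>0}e^{2\pi im^2z}$ with no constant term, and the action of $T_p$ does not depend on the weight. The operator $T_2$ sends $\Delta^{2j}$ to $\Delta^j$ and annihilates odd powers of $\Delta$. We use two facts from the work of Nicolas and Serre \cite{NS}. First, for odd $p$ the operator $T_p$ strictly lowers the degree in $\Delta$. Second, for each odd $s\geq1$ there are $a,b\geq0$ such that
\begin{equation}
\label{eq: NS}
    T_3^aT_5^b\Delta^s\equiv\Delta\pmod2\qquad\text{and}\qquad a+b+1>\tfrac12\sqrt s.
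\end{equation}

\begin{lemma}
\label{lem: many}
Let $F$ be a product of $r=2^es$ normalized cuspidal eigenforms of level one, with $s$ odd. Then $N(F)>e+\frac12\sqrt s$.
\end{lemma}

\begin{proof}
Let $\fp$ be a prime above $2$ in a number field containing the coefficients of all the factors. Every $T_p$ is nilpotent on cusp forms of a given weight modulo $2$, so all of its eigenvalues lie in $\fp$. The Hecke relations then show that every factor is congruent to $\Delta$ modulo $\fp$, and so $F\equiv\Delta^r$.

By \eqref{eq: NS}, the operator $T_3^aT_5^bT_2^e$ sends $\Delta^r$ to $\Delta$ modulo $2$. Apply its $e+a+b$ factors to $F$ one at a time. Together with $F$, we obtain $e+a+b+1$ forms whose reductions are nonzero polynomials in $\Delta$ of strictly decreasing degrees. These forms are linearly independent modulo $\fp$, and hence in characteristic zero. They all lie in the span of the eigenforms occurring in $F$, so $N(F)\geq e+a+b+1$.
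\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: finite}]
If $N(f_1\cdots f_r)\leq N$, then Lemma~\ref{lem: many} bounds $r$ in terms of $N$. For each of the finitely many possible $r\geq2$, Theorem~\ref{thm: general} bounds $k$. Each $H_k$ is finite, and the result follows.
\end{proof}

\end{document}
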